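\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{Tail asymptotics for the allele frequency spectrum of the Bolthausen--Sznitman coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider the infinitely many alleles model with mutation rate $\rho$, for $n$ individuals whose genealogy is the Bolthausen--Sznitman coalescent. Let $N_k(n)$ be the number of alleles carried by exactly $k$ individuals. Basdevant and Goldschmidt proved a weak law of large numbers for $N_k(n)$. For each fixed $k$, we find the asymptotics of its distribution over the whole range from $0$ to $n/k$. Every lower tail probability, and the logarithm of every upper tail probability, is determined up to a factor $1+o(1)$, and a stable law joins the two tails. For example, the probability that $N_1(n)$ exceeds $x\rho n/\log n$, where $x>1$, is $\exp\{-(xe^{\rho}+o(1))n^{1-1/x}/\log n\}$, while a deficit by a constant factor has probability of order $1/\log n$. The method also shows that the $i$th largest allele frequency is almost surely asymptotic to $\rho/(i\log^2 i)$, as Basdevant and Goldschmidt predicted.
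\end{abstract}

\section{Introduction}

\subsection{Exchangeable random partitions}

By Kingman's paintbox theorem, a random partition of $\N$ whose law is invariant under finite permutations can be produced in two steps. One first chooses random frequencies $f_1^{\downarrow}\ge f_2^{\downarrow}\ge\cdots$. Each integer then independently joins class $i$ with probability $f_i^\downarrow$, and forms a singleton with the remaining probability. We refer to Pitman~\cite{PitmanStFl} for this theory.

The basic statistics of the restriction to $[n]=\{1,\dots,n\}$ are the numbers of blocks of each size. Their typical behaviour is governed by the decay of the frequencies; see Gnedin, Hansen and Pitman~\cite{GHP}. The probabilities of atypical values depend on finer features of the model. For the Ewens--Pitman partitions, whose laws have an explicit product form, a large deviation principle at speed $n$ was proved by Favaro and Feng~\cite{FF}.

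\subsection{Coalescent processes and allelic partitions}

The Bolthausen--Sznitman coalescent \cite{BS} is the Markov process of partitions of $\N$ which starts from singletons and whose restriction to $[n]$ evolves as follows. When there are $b$ blocks, each set of $j\ge2$ blocks merges at rate
\begin{equation}\label{eq:rates}
\frac{(j-2)!\,(b-j)!}{(b-1)!}.
\end{equation}
Among the $\Lambda$-coalescents of Pitman~\cite{Pitman} and Sagitov~\cite{Sagitov}, it is the one for which $\Lambda$ is uniform on $[0,1]$. We view it as a genealogical tree, with time running into the past and with the last lineage continuing forever. Mutations fall on each lineage at rate $\rho>0$. Two individuals carry the same \emph{allele} if their lineages have the same first mutation. The resulting \emph{allelic partition} of $\N$ is exchangeable. We write $N_k(n)$ for the number of blocks of size $k$ in its restriction to $[n]$, and call $(N_k(n))_{k\ge1}$ the \emph{allele frequency spectrum}.

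The same construction applies to any coalescent. For Kingman's coalescent it leads to the sampling formula of Ewens~\cite{Ewens}. Laws of large numbers for the spectrum were obtained by Berestycki, Berestycki and Schweinsberg~\cite{BBS} for Beta coalescents which come down from infinity, and by Berestycki, Berestycki and Limic~\cite{BBL} for regularly varying coalescents of index in $(1,2)$.

\subsection{The Bolthausen--Sznitman allelic partition}

Put
\[
r=r_k=\min(k,2),\qquad c_1=\rho,\qquad c_k=\frac{\rho}{k(k-1)}\quad(k\ge2).
\]
Basdevant and Goldschmidt \cite[Theorem 1.1]{BG} proved that, for each $k\geq 1$,
\begin{equation}\label{eq:BG}
\frac{(\log n)^{r}}{n}N_k(n)\to c_k\quad\text{in probability.}
\end{equation}
The closest related results concern branch lengths and the site frequency spectrum. Drmota, Iksanov, M\"ohle and R\"osler~\cite{DIMR} found a stable limit of index $1$ for the total length. Limits of the same kind were found by Schweinsberg~\cite{Schw} for the number of blocks, and by Kersting, Pardo and Siri-J\'egousse~\cite{KPS} for the external length. Diehl and Kersting~\cite{DK} proved the analogue of \eqref{eq:BG} for the site frequency spectrum, whose moments were studied in \cite{KSW}. These works describe typical values. On large deviations, V\'echambre~\cite{Vech} has treated the absorption time of Beta coalescents, using Laplace transforms of integral functionals of the number of blocks. We know of no earlier tail asymptotics for $N_k(n)$.

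Our aim is to describe the distribution of $N_k(n)$ over its entire range. Define $\ell_n$ by $\ell_ne^{\ell_n}=n$, so that $\ell_n=\log n-\log\log n+o(1)$, and let
\[
\mu_k(n)=\frac{c_kn}{\ell_n^{\,r}},\qquad
\rho_k=\rho-\sum_{i=1}^{k-2}\frac1i,\qquad
\eta_k=\rho_k-\frac{r-1}{2}\int_0^\infty\frac{e^{-s}}{1+s}\,ds,
\]
where empty sums vanish. For $s\ge0$ and $0\le x<1$, let
\[
h_r(s)=(1+s)^{r-1}e^{-s},\qquad
F_r(x)=\int_0^\infty\Big(\frac{h_r(s)}{1-x}-1\Big)_+ds .
\]
Let $L$ be the spectrally negative $1$-stable L\'evy process with $\E e^{yL(s)}=e^{sy\log y}$ for $y>0$. Finally, let $N_k^*(b)$ be the number of blocks of size $k$ in the allelic partition of $[b]$ which do not contain $1$, and let $\mathcal P$ be an independent Poisson process of rate $1$.

\begin{thm}\label{thm:main}
Fix $\rho>0$ and $k\ge1$. Let $m=m(n)$ be integers with $0\le m\le n/k$, and put $x_n=m/\mu_k(n)$. The following hold as $n\to\infty$.
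\begin{enumerate}
\item[(i)] There is a continuous convex function $I_k:[0,1/k]\to[0,\infty)$, depending only on $k$ and $\rho$ and vanishing only at $0$, such that whenever $(x_n-1)\log n\to+\infty$,
\[
-\log\PP(N_k(n)\ge m)\sim nI_k(m/n).
\]
Moreover, as $a\downarrow0$,
\[
I_k(a)\sim J_k(a):=re^{\eta_k}(a/c_k)^{1/r}\exp\{-(c_k/a)^{1/r}\}.
\]
\item[(ii)] Jointly for any finite set of values of $k$,
\[
\Big(\frac{N_k(n)}{\mu_k(n)}-1\Big)\log n\ \stackrel{d}{\to}\ \int_0^\infty h_{r_k}(s)\,dL(s)-r_k\rho_k .
\]
\item[(iii)] Whenever $(x_n-1)\log n\to-\infty$ and $m\to\infty$,
\[
\PP(N_k(n)\le m)\sim\frac{(\log m)^r}{(\log n)^{r+1}}\,F_r(x_n).
\]
\item[(iv)] For fixed $m\ge0$,
\[
n^{1+1/r}\,\PP(N_k(n)\le m)\to\sum_{b\ge1}\int_0^\infty\PP\big(\mathcal P(c_ku^r/r)+N_k^*(b)\le m\big)\,du\ \in(0,\infty).
\]
\end{enumerate}
\end{thm}

Every sequence $m(n)$ has a subsequence covered by one of the four parts. Part (ii) is the counterpart for alleles of the stable limits cited above, and the main content lies in the other three. In particular, they give the exact speed of convergence in \eqref{eq:BG}: for fixed $x$,
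\begin{align*}
-\log\PP\Big(\frac{(\log n)^r}{n}N_k(n)\ge xc_k\Big)&\sim re^{\eta_k}x^{1/r}\,\frac{n^{1-x^{-1/r}}}{\log n}&&(x>1),\\
\PP\Big(\frac{(\log n)^r}{n}N_k(n)\le xc_k\Big)&\sim\frac{F_r(x)}{\log n}&&(0<x<1).
\end{align*}
For singletons, $\eta_1=\rho$ and $F_1(x)=x/(1-x)+\log(1-x)$. Notice that the power of $n$ in the upper tail varies continuously with $x$.

Informally, a deficit of alleles is caused by one large early merger. A surplus is caused by the temporary absence of all mergers of more than about $e^\lambda$ blocks. The number of blocks then decays at rate $\lambda$ rather than $\log n$, and the cost is of order $ne^{-\lambda}/\lambda$ in the exponent.

The proof has two main steps. We first show that, outside an event of very small probability, $N_k(n)$ is close to a linear functional of the number of blocks. We then compute the exponential moments of this functional to second order. This one computation yields the stable limit and the adjacent parts of both tails. The two ends of the range need separate arguments.

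\section{Exponential moments}

Throughout, $C$ denotes a constant which may depend on the fixed parameters and may change from line to line. All limits may be taken along a subsequence of values of $n$.

Let $B_n(t)$ be the number of blocks at time $t$ of the coalescent restricted to $[n]$, regardless of mutations. By \eqref{eq:rates}, it jumps from $b$ to $b-j$ at rate $b/(j(j+1))$, for $1\le j<b$. Writing $\alpha=e^{-t}$, define
\[
w_k(t)=\rho e^{-\rho(1-\alpha)}\,\frac{\alpha}{k!}\prod_{i=1}^{k-1}(i-\alpha),
\qquad A_k(n)=\int_0^\infty w_k(t)B_n(t)\,dt .
\]
We have $0\le w_k(t)\le\rho e^{-t}$ and $|w_k'(t)|\le Ce^{-t}$. As $t\to0$,
\begin{equation}\label{eq:w}
w_k(t)=c_kt^{r-1}\big(1-\beta_kt+O(t^2)\big),\qquad \beta_k=\rho_k+\frac{r+1}{2}.
\end{equation}

\begin{prop}\label{prop:compare}
For all $n,k\ge1$, $\epsilon\in(0,1]$ and $T\ge1$,
\[
\PP\big(|N_k(n)-A_k(n)|>\epsilon A_k(n)+(19+\rho)T/\epsilon\big)\le5ne^{-T}.
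\]
\end{prop}

Now let $\lambda=\lambda(n)\to\infty$ with $\lambda\le\log n$, and put
\[
v=\frac{ne^{-\lambda}}{\lambda},\qquad X_k=\lambda\Big(\frac{\lambda^{r_k}A_k(n)}{c_kn}-1\Big).
\]

\begin{prop}\label{prop:laplace}
Fix $y\in[0,\infty)^d\setminus\{0\}$, and let
\[
u(s)=\sum_{k=1}^dy_kh_{r_k}(s),\qquad \Phi(y)=\int_0^\infty u(s)\log u(s)\,ds-\sum_{k=1}^dr_k\rho_ky_k.
\]
Then $v^{-1}\log\E\exp(v\sum_ky_kX_k)$ converges
\begin{enumerate}
\item[(a)] to $\Phi(y)$, if $ne^{-\lambda}\to\infty$;
\item[(b)] to $\Phi(y)+\int_0^\infty\int_1^\infty(1-e^{-pu(s)})p^{-2}\,dp\,ds$, if $\lambda=\log n$.
\end{enumerate}
\end{prop}

In (a), $v$ may tend to infinity, stay bounded or tend to zero. The next two propositions deal with the ends of the range.

\begin{prop}\label{prop:linear}
There is a continuous, convex, non-decreasing function $I_k:[0,1/k]\to[0,\infty)$ with $I_k(0)=0$ such that $-n^{-1}\log\PP(N_k(n)\ge m)\to I_k(a)$ for all integers $0\le m\le n/k$ with $n\to\infty$ and $m/n\to a$.
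\end{prop}

\begin{prop}\label{prop:low}
Theorem~\ref{thm:main}(iv) holds. If $m\to\infty$ and $m=o(\mu_k(n))$, then
\begin{equation}\label{eq:low}
\PP(N_k(n)\le m)\sim\frac{(\log m)^r}{c_kn}\int_0^\infty\Big(m-\frac{c_knt^r}{r}\Big)_+dt .
\end{equation}
\end{prop}

To deduce the theorem we use three standard facts about random variables $\xi_n$.
\begin{enumerate}
\item[(A)] If $\E e^{\langle y,\xi_n\rangle}\to\E e^{\langle y,\xi\rangle}<\infty$ for all $y\in(0,\infty)^d$, then $\xi_n\to\xi$ in distribution. Indeed, the laws tilted by $y=(1,\dots,1)$ converge weakly by the usual continuity theorem, so the original laws converge vaguely to a probability measure.
\item[(B)] Suppose that $v\to\infty$ and $v^{-1}\log\E e^{vy\xi_n}\to\phi(y)$ for all $y>0$, where $\phi$ is smooth and strictly convex. Then $v^{-1}\log\PP(\xi_n\ge\phi'(y))\to\phi(y)-y\phi'(y)$. This is the one-sided G\"artner--Ellis theorem. The upper bound is Markov's inequality. For the lower bound, tilt by $e^{vy'\xi_n}$ with $y'>y$, note that then $\xi_n\to\phi'(y')$ in probability, and let $y'\downarrow y$.
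\item[(C)] Suppose that $v\to0$ and $v^{-1}\log\E e^{y\xi_n}\to\log\E e^{y\xi}<\infty$ for all $y>0$, where $\xi$ is infinitely divisible with atomless L\'evy measure $\nu$. Then $v^{-1}\PP(\xi_n\le-\zeta)\to\nu((-\infty,-\zeta])$ for all $\zeta>0$. Indeed, by (A), $\xi_n\to0$ in probability and the sum of $\lfloor1/v\rfloor$ independent copies of $\xi_n$ converges in law to $\xi$. The claim is then part of the convergence criterion for null arrays \cite[Chapter 15]{Kall}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $Y_k$ in the same way as $X_k$, with $N_k(n)$ in place of $A_k(n)$. Proposition~\ref{prop:compare}, with $\epsilon=\lambda^{-2}$ and $T=n\lambda^{-6}$, gives
\begin{equation}\label{eq:XY}
|Y_k-X_k|\le\lambda^{-2}|X_k|+C/\lambda
\end{equation}
outside an event of probability at most $5n\exp(-n\lambda^{-6})$. This probability is $o(n^{-K}e^{-Kv})$ for every $K$.

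Integration by parts gives $\int_0^\infty h_2(s)\log(1+s)\,ds=1+\int_0^\infty e^{-s}(1+s)^{-1}ds$. Also
\begin{equation}\label{eq:hmom}
\int_0^\infty h_r(s)\,ds=r,\qquad\int_0^\infty sh_r(s)\,ds=\frac{r(r+1)}{2}.
\end{equation}
Hence the restriction of $\Phi$ to the $k$th coordinate axis is
\[
\phi(y)=ry(\log y-1-\eta_k).
\]

(i) Suppose first that $m=o(n)$. Take $\lambda=(c_kn/m)^{1/r}=\ell_nx_n^{-1/r}$. Then $\lambda\to\infty$ and $\ell_n-\lambda\to\infty$, so $v\to\infty$. By Proposition~\ref{prop:laplace}(a) and (B),
\[
v^{-1}\log\PP(X_k\ge\zeta)\to-re^{\eta_k+\zeta/r}\qquad(\zeta\in\R).
\]
Since $\{N_k(n)\ge m\}=\{Y_k\ge0\}$, we may use \eqref{eq:XY} and let $\zeta\to0$ from either side to get
\begin{equation}\label{eq:upper}
-\log\PP(N_k(n)\ge m)\sim re^{\eta_k}v=nJ_k(m/n).
\end{equation}
Next let $a_j\downarrow0$. By Proposition~\ref{prop:linear}, we can choose $n_j$ growing so fast that $m_j=\lceil a_jn_j\rceil$ satisfies $m_j/\mu_k(n_j)\to\infty$, $J_k(m_j/n_j)\sim J_k(a_j)$ and
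\[
-n_j^{-1}\log\PP(N_k(n_j)\ge m_j)=I_k(a_j)+o(J_k(a_j)).
\]
Then \eqref{eq:upper} shows that $I_k(a_j)\sim J_k(a_j)$. Thus $I_k\sim J_k$ at $0$, and $I_k>0$ on $(0,1/k]$ by monotonicity. For general $m(n)$, pass to a subsequence along which $m/n\to a$. Use \eqref{eq:upper} if $a=0$, and Proposition~\ref{prop:linear} if $a>0$.

(ii) Take $\lambda=\ell_n$, so that $v=1$ and $Y_k=\ell_n(N_k(n)/\mu_k(n)-1)$. The claimed limit has logarithmic moment generating function $\Phi$. Apply Proposition~\ref{prop:laplace}(a), (A) and \eqref{eq:XY}.

(iii) We may assume that $x_n\to x\in[0,1]$. Recall that, for an absolute constant $c$,
\begin{equation}\label{eq:LK}
u\log u=cu+\int_0^\infty\big(e^{-pu}-1+pu\ind_{\{p\le1\}}\big)\frac{dp}{p^2}.
\end{equation}

If $x=1$, put $\delta=1-x_n$ and $\lambda=\log(\delta n)$. Then $ne^{-\lambda}=1/\delta\to\infty$ and $v\sim1/(\delta\log n)\to0$. Since $\lambda-\ell_n=\log(\delta\ell_n)=o(\delta\ell_n)$, the event $\{N_k(n)\le m\}$ has the form $\{vY_k\le-1+o(1)\}$. By \eqref{eq:LK}, the L\'evy measure associated with $\phi$ gives mass $r/\zeta$ to $(-\infty,-\zeta]$. So Proposition~\ref{prop:laplace}(a), (C) and \eqref{eq:XY} give $\PP(N_k(n)\le m)\sim r/(\delta\log n)$. This is the claim, because $\delta F_r(1-\delta)\to r$.

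If $0<x<1$, take $\lambda=\log n$, so that $v=1/\log n$ and the event is $\{vY_k\le x-1+o(1)\}$. By \eqref{eq:LK}, the limit in Proposition~\ref{prop:laplace}(b) belongs to an infinitely divisible law. Its L\'evy measure is the image of $ds\,p^{-2}dp$ on $(0,\infty)\times(0,1)$ under $(s,p)\mapsto-ph_r(s)$. This measure gives mass $F_r(x)$ to $(-\infty,x-1]$, and we conclude as before.

If $x=0$, substitute $t=s/\ell_n$ in \eqref{eq:low}. The right side becomes
\[
\frac{(\log m)^r}{\ell_n^{\,r+1}}\int_0^\infty(x_n-s^r/r)_+\,ds.
\]
The integral is asymptotic to $F_r(x_n)$, since $h_r$ is decreasing and $1-h_r(s)\sim s^r/r$ as $s\to0$.

Part (iv) is contained in Proposition~\ref{prop:low}.
\end{proof}

\section{Proofs}

We begin with two lemmas about the coalescent without mutations. Both rest on well-known properties of the process.

\begin{lemma}\label{lem:lln}
We have $\E B_n(t)\le Cn^{e^{-t}}$ for all $n$ and $t$. Almost surely, $B_n(s/\log n)/n\to e^{-s}$ for every $s\ge0$, and $A_k(n)\sim c_kn/(\log n)^r$.
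\end{lemma}

\begin{proof}
At time $t$ the coalescent is an Ewens--Pitman partition with parameters $(\alpha,0)$, where $\alpha=e^{-t}$; see \cite{BS,Pitman}. In particular, given its restriction to $[n]$, the integer $n+1$ starts a new block with probability $\alpha B_n(t)/n$. It follows that
\[
\E B_n(t)=\frac{\Gamma(n+\alpha)}{\Gamma(n)\Gamma(1+\alpha)},\qquad
\E\big[B_n(t)(B_n(t)+1)\big]=\frac{2\Gamma(n+2\alpha)}{\Gamma(n)\Gamma(1+2\alpha)},
\]
and that $\xi_n(t)=B_n(t)/\E B_n(t)$ is a martingale in $n$. Thus $\E B_n(t)\sim n^\alpha/\Gamma(1+\alpha)$ uniformly in $t$, and the variance of $\xi_n(t)$ increases to $2\Gamma(1+\alpha)^2/\Gamma(1+2\alpha)-1=O(t)$. By Doob's inequality,
\[
\sum_{i\ge1}\E\sup_n\big(\xi_n(i^{-2})-1\big)^2<\infty,
\]
so $\sup_n|\xi_n(i^{-2})-1|\to0$ almost surely as $i\to\infty$. Since $B_n$ is non-increasing, we obtain the limit of $B_n(s/\log n)/n$ by placing $s/\log n$ between consecutive points $i^{-2}$. Every interval $[t/4,t]$ with $0<t\le1$ contains such a point. So there is an almost surely finite $\Xi$ with $B_n(t)\le\Xi n^{1-t/5}$ for all $n$ and all $t\le1$. The part of $A_k(n)$ coming from $t>1$ is at most $\rho\Xi n^{4/5}$. For the rest, put $t=s/\log n$ and use \eqref{eq:w} and dominated convergence.
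\end{proof}

\begin{lemma}\label{lem:density}
Consider a path of the coalescent on $[n]$ over the interval $[0,T]$, whose successive mergers involve $j_1,\dots,j_p$ specified blocks. Its density with respect to Lebesgue measure on the merger times is
\[
\frac{(B_n(T)-1)!}{(n-1)!}\,\exp\Big(T-\int_0^TB_n(t)\,dt\Big)\prod_{i=1}^p(j_i-2)!.
\]
\end{lemma}

\begin{proof}
The total jump rate with $b$ blocks is $b-1$. A merger of $j$ blocks which takes $b$ blocks to $b'$ has rate $(j-2)!\,(b'-1)!/(b-1)!$. The product of these rates telescopes.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:compare}}

We compare the coalescent with a branching process, in a discrete version of the link with Neveu's process found by Bertoin and Le Gall~\cite{BLG}. The branching process in question also occurs as the fixation line of the coalescent \cite{Henard,KM}. The decomposition into clones is familiar from the theory of branching processes with neutral mutations; see Bertoin~\cite{Bertoin}.

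Let $Z$ start from one particle. Each particle is replaced at rate $1$ by $j\ge2$ particles, where $j$ has probability $1/(j(j-1))$. The offspring generating function is $z+(1-z)\log(1-z)$, and $Z$ does not explode \cite{KM}. Run the process until time $T$, add mutations at rate $\rho$ along its branches, and label the particles alive at time $T$ in uniformly random order. Call the resulting law $\Q_T$.

Read backwards from time $T$, the tree is a path of partitions. A given path on $[n]$ which ends with one block arises from $\prod_i j_i!$ labelled planar trees. Each has density
\[
\frac1{n!}\exp\Big(-\int_0^TZ(s)\,ds\Big)\prod_i\frac1{j_i(j_i-1)}.
\]
By Lemma~\ref{lem:density}, every event $E$ determined by the tree and its mutations on $[0,T]$ therefore satisfies
\begin{equation}\label{eq:branching}
\PP(E,\ B_n(T)=1)=ne^T\,\Q_T(E,\ Z(T)=n).
\end{equation}

We now work under $\Q_T$, in the time direction of $Z$. The initial particle and each mutation found a \emph{clone}, consisting of the descendants which have not mutated again. A clone evolves like $Z$ with additional killing at rate $\rho$. The generating function $g_t(z)$ of its size at age $t$ solves
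\[
\partial_tg=(1-g)\log(1-g)+\rho(1-g),\qquad g_0(z)=z.
\]
Hence $1-g_t(z)=e^{-\rho(1-\alpha)}(1-z)^\alpha$ with $\alpha=e^{-t}$, and the size equals $k$ with probability $q(t)=w_k(t)/\rho$.

Let $s_1<s_2<\cdots$ be the finitely many mutation times in $[0,T]$. Let $N'$ be the number of mutant clones which have size $k$ at time $T$, and set
\[
A''=\sum_iq(T-s_i),\qquad A'=\int_0^Tw_k(T-s)Z(s)\,ds.
\]
We claim that, for $(U,V)=(N',A'')$ and for $(U,V)=(A'',A')$,
\begin{equation}\label{eq:super}
\Q_T\big[\exp\{\theta U-(e^\theta-1)V\}\big]\le1\qquad(\theta\in\R).
\end{equation}
For the first pair, reveal the entire histories of the clones one at a time, in order of birth. The time $s_i$ is the earliest unused killing time in the clones already revealed, so it is known before the $i$th mutant clone is revealed. By the branching property, that clone has size $k$ at time $T$ with conditional probability $q(T-s_i)$. As $1+q(e^\theta-1)\le\exp\{q(e^\theta-1)\}$, the partial products in \eqref{eq:super} form a supermartingale, and Fatou's lemma applies. For the second pair, condition on the tree. The mutations are then Poisson, and $e^{\theta q}-1\le q(e^\theta-1)$ for $q\in[0,1]$.

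Take $\theta=\pm\epsilon$ in \eqref{eq:super}, and use $e^\theta-1\le\theta+\theta^2$ and Markov's inequality. Outside an event of $\Q_T$-probability at most $4e^{-2T}$, both pairs satisfy $|U-V|\le\epsilon V+2T/\epsilon$, and then
\[
|N'-A'|\le3\epsilon A'+6T/\epsilon.
\]
We transfer this to $\PP$ by \eqref{eq:branching}. On $\{B_n(T)=1\}$ we have $0\le N_k(n)-N'\le1$ and $0\le A_k(n)-A'\le\rho$. Any two lineages merge at rate $1$, so $\PP(B_n(T)>1)\le ne^{-T}$. Replacing $\epsilon$ by $\epsilon/3$ completes the proof. \qed

\subsection*{Proof of Proposition~\ref{prop:laplace}}

Write $B=B_n$. Apart from the restriction $j<b$, its jump rates are linear in $b$. This is the feature behind the random walk coupling of Iksanov and M\"ohle~\cite{IM}. Here we use it to construct an exponential martingale.

Note that $\lambda v\ge1$, and that
\begin{equation}\label{eq:XW}
v\sum_ky_kX_k=\int_0^\infty W(t)B(t)\,dt-\lambda v\sum_ky_k,\qquad
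W(t)=e^{-\lambda}\sum_k\frac{y_k\lambda^{r_k}}{c_k}w_k(t).
\end{equation}
Let $T=15(\log\lambda)/\lambda$ and write $s=\lambda t$. We use $O^*$ for bounds which hold uniformly on $[0,T]$, up to a power of $\log\lambda$. By \eqref{eq:w},
\[
W(t)=\lambda e^{-\lambda}\big(g_0(s)+g_1(s)/\lambda+O^*(\lambda^{-2})\big),
\]
where $g_0(s)=\sum_ky_ks^{r_k-1}$ and $g_1(s)=-\sum_ky_k\beta_ks^{r_k}$.

\medskip\noindent\emph{An approximate solution of the backward equation.} For $\gamma>0$ put
\[
\kappa(\gamma)=\sum_{j\ge1}\frac{1-e^{-\gamma j}}{j(j+1)}=-(e^\gamma-1)\log(1-e^{-\gamma}),
\]
so that $\kappa(\gamma)=(\gamma+O(\gamma^2))\log(1/\gamma)$ as $\gamma\to0$. Define
\[
G_0(s)=e^su(s)=\sum_ky_k(1+s)^{r_k-1},\qquad
G_1(s)=\int_0^\infty e^{-\sigma}(g_1+G_0\log G_0)(s+\sigma)\,d\sigma.
\]
Then $G_0-G_0'=g_0$ and $G_1-G_1'=g_1+G_0\log G_0$. Also $G_0$ is bounded away from zero, $G_1(s)=O((1+s)^2)$, and \eqref{eq:hmom} gives $G_1(0)=\Phi(y)$. Set
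\[
G=G_0+G_1/\lambda,\qquad\gamma(t)=e^{-\lambda}G(\lambda t).
\]
For large $n$ we have $0<\gamma(t)\le C(1+s)e^{-\lambda}$ on $[0,T]$, and
\begin{equation}\label{eq:ode}
\kappa(\gamma)-\gamma'=e^{-\lambda}\big(\lambda G-\lambda G'-G\log G\big)+O^*(\lambda e^{-2\lambda})=W+O^*(e^{-\lambda}/\lambda).
\end{equation}
Moreover,
\begin{equation}\label{eq:gamma0}
n\gamma(0)=\lambda v\sum_ky_k+v\Phi(y).
\end{equation}

\medskip\noindent\emph{Change of measure.} Let
\[
R(t)=B(t)\sum_{j\ge B(t)}\frac{1-e^{-\gamma(t)j}}{j(j+1)}.
\]
Since $1-e^{-x}\le\min(1,\sqrt x)$ and $\sum_{j\ge b}j^{-1/2}(j+1)^{-1}\le2b^{-1/2}$, we have
\begin{equation}\label{eq:R}
0\le R(t)\le\min\big(1,2\sqrt{\gamma(t)B(t)}\big).
\end{equation}
Applying the generator of the finite chain $B$ to $e^{\gamma(t)b}$ shows that
\[
M(t)=\exp\Big\{\gamma(t)B(t)-n\gamma(0)+\int_0^t\big[(\kappa(\gamma)-\gamma')B-R\big]\Big\},\qquad t\le T,
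\]
is a martingale of mean $1$. Under $\widetilde\PP=M(T)\cdot\PP$, and up to time $T$, the chain jumps from $b$ to $b-j$ at rate $be^{-\gamma(t)j}/(j(j+1))$.

As $B\le n$, the error in \eqref{eq:ode} contributes at most $O^*(v/\lambda)=o(v)$ to $\log M(T)$, and this bound is deterministic. So \eqref{eq:XW} and \eqref{eq:gamma0} give
\begin{equation}\label{eq:tilt}
\log\E\exp\Big(v\sum_ky_kX_k\Big)=v\Phi(y)+\log\widetilde\E\exp\Big(\int_0^TR+\Delta\Big)+o(v),
\end{equation}
where $\Delta=\int_T^\infty WB-\gamma(T)B(T)$. Since $B$ is non-increasing, $|\Delta|\le C\lambda^2e^{-\lambda}B(T)$.

\medskip\noindent\emph{The remainder.} Let $j_0=\lceil e^{\lambda/2}\rceil$ and $0<\theta\le\lambda^3e^{-\lambda}$. For $j\le j_0$, both $\gamma(t)j$ and $\theta j$ tend to zero uniformly. Thus, for large $n$ and all $b$,
\[
b\sum_{j<b}\frac{e^{-\gamma(t)j}(1-e^{-\theta j})}{j(j+1)}\ge\frac{\theta\lambda}{3}(b-j_0).
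\]
(For $b>j_0$ keep only the terms $j\le j_0$; for $b\le j_0$ the right side is not positive.) Hence, for each $t\le T$, the process $\exp\{\theta e^{-\lambda(t-t')/3}(B(t')-j_0)\}$, $0\le t'\le t$, is a $\widetilde\PP$-supermartingale. This yields
\begin{equation}\label{eq:decay}
\log\widetilde\E e^{\theta B(t)}\le\theta\big(j_0+ne^{-\lambda t/3}\big)\le2\theta ne^{-\lambda t/3},
\end{equation}
where we used $ne^{-\lambda T/3}\ge e^\lambda\lambda^{-5}\ge j_0$. Taking $\theta=\lambda^3e^{-\lambda}$ and $t=T$ gives $\log\widetilde\E e^{2|\Delta|}\le2v/\lambda=o(v)$.

Now $0\le\int_0^TR\le T\to0$. Using Jensen's inequality for a lower bound and the Cauchy--Schwarz inequality for an upper bound, we obtain
\begin{equation}\label{eq:rem}
\frac1v\log\widetilde\E\exp\Big(\int_0^TR+\Delta\Big)=\frac{1+o(1)}{\lambda v}\int_0^{\lambda T}\widetilde\E R(s/\lambda)\,ds+o(1).
\end{equation}
By \eqref{eq:decay} and Jensen's inequality, $\widetilde\E B(s/\lambda)\le2ne^{-s/3}$. So \eqref{eq:R} gives
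\begin{equation}\label{eq:dom}
\widetilde\E R(s/\lambda)\le\min\big(1,C\sqrt{\lambda v}\,e^{-s/8}\big).
\end{equation}
The integral in \eqref{eq:rem} is therefore $O(1+\log(\lambda v))$. In case (a) we have $\lambda v\to\infty$, so \eqref{eq:rem} tends to $0$ and \eqref{eq:tilt} gives the result.

In case (b), $\lambda v=1$. For fixed $s$, the density $M(s/\lambda)$ is bounded uniformly in $n$. Lemma~\ref{lem:lln} then shows that $B(s/\lambda)/n\to e^{-s}$ in $\widetilde\PP$-probability. Hence $\gamma(s/\lambda)B(s/\lambda)\to u(s)$, and the Riemann sum $R(s/\lambda)$ converges to $\int_1^\infty(1-e^{-pu(s)})p^{-2}dp$, both in $\widetilde\PP$-probability. By \eqref{eq:dom} we may pass to the limit in \eqref{eq:rem}. \qed

\subsection*{Proof of Proposition~\ref{prop:linear}}

Call a pair of integers $(n,m)$ \emph{admissible} if $n\ge1$ and $0\le m\le n/k$. For such a pair, $D(n,m)=-\log\PP(N_k(n)\ge m)$ is finite. We first show that admissible pairs satisfy
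\begin{equation}\label{eq:glue}
D\Big(\sum_{i=1}^qn_i,\sum_{i=1}^qm_i\Big)\le\sum_{i=1}^qD(n_i,m_i)+C_0\,q\log(2\max_in_i),
\end{equation}
where $C_0$ depends only on $\rho$.

Let $\mathcal D_n(T)$ be the event that $B_n(T)=1$ and that every individual's lineage has met a mutation by time $T$. Consider the Markov chain which records the current partition and the alleles formed so far. Suppose that there are $b$ blocks, of which $b'$ contain an unmutated individual. The chain then jumps at rate $b-1+\rho b'$, and each jump decreases $b-1+b'$. Given the jump chain, the expected absorption time is thus at most $\max(1,1/\rho)\sum_{i<2n}1/i$. By Markov's inequality,
\begin{equation}\label{eq:half}
\PP(\mathcal D_n(T)\mid\text{jump chain})\ge\tfrac12\qquad\text{for }T\ge C\log(2n).
\end{equation}
Take $T=C\log(2\max_in_i)$. Since $N_k(n_i)$ is a function of the jump chain, the event $E_i=\{N_k(n_i)\ge m_i\}\cap\mathcal D_{n_i}(T)$ has probability at least $\frac12e^{-D(n_i,m_i)}$.

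Let $n=\sum_i n_i$ and fix an ordered partition of $[n]$ into sets of sizes $n_1,\dots,n_q$. By Lemma~\ref{lem:density}, the probability that these sets are the blocks at time $T$, and that the $i$th tree satisfies $E_i$ for each $i$, is
\[
e^{-(q-1)T}\frac{(q-1)!}{(n-1)!}\prod_i(n_i-1)!\,\PP(E_i).
\]
There are $n!/\prod_i n_i!$ ordered partitions, and each outcome is counted at most $q!$ times. So
\[
\PP\Big(N_k(n)\ge\sum_im_i\Big)\ge\frac nq\prod_i\frac{e^{-T}\PP(E_i)}{n_i},
\]
which proves \eqref{eq:glue}. Applying it to copies of $(k,1)$ and $(1,0)$, we see that $D(n,m)\le Cn$ for all admissible pairs.

Define $I_k(a)$ as the lower limit of $D(n,m)/n$ over admissible pairs with $n\to\infty$ and $m/n\to a$. Given $\epsilon\in(0,1)$, choose an admissible $(n_0,m_0)$ with
\[
D(n_0,m_0)+C_0\log(2n_0)\le(I_k(a)+\epsilon)n_0.
\]
If $a<1/k$, we can also require that $(1-\epsilon)(1/k-m_0/n_0)<1/k-a$. If $a=1/k$, we can require that $n_0=km_0$. Indeed, a union bound over subsamples of size $km$ gives $D(km,m)\le D(n,m)+\log\binom n{km}$, and the last term is $o(n)$ when $m/n\to1/k$.

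Now take any admissible sequence with $m/n\to a$. Put
\[
q=\lfloor(1-\epsilon)n/n_0\rfloor,\qquad n'=n-qn_0,\qquad m'=(m-qm_0)_+.
\]
Our requirements ensure that $(n',m')$ is admissible for large $n$. Apply \eqref{eq:glue} first to $q$ copies of $(n_0,m_0)$, and then to $(qn_0,qm_0)$ and $(n',m')$. This gives
\[
D(n,m)\le qn_0(I_k(a)+\epsilon)+Cn'+2C_0\log(2n).
\]
Thus $\limsup D(n,m)/n\le I_k(a)+C\epsilon$, and the limit exists. As it exists along every admissible sequence, a diagonal argument shows that $I_k$ is continuous. Convexity follows from \eqref{eq:glue}. Finally, $D(n,m)$ is non-decreasing in $m$, and $D(n,0)=0$. \qed

\subsection*{Proof of Proposition~\ref{prop:low}}

Let $\tau=\inf\{t:B_n(t)\le n/2\}$. We will show that, on the event in question, the merger at time $\tau$ leaves very few blocks.

\begin{lemma}\label{lem:passage}
Let $n\ge2$ and $t\le1/(4\log n)$. For every non-increasing $\varphi:\N\to[0,\infty)$,
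\[
\E\big[\varphi(B_n(\tau));\,\tau\le t\big]\le\frac{64t}{n}\sum_{b\le n/2}\varphi(b).
\]
\end{lemma}

\begin{proof}
It suffices to take $\varphi=\ind_{[1,b]}$ with $b\le n/2$ an integer. The jump rate from a state above $n/2$ to a given state at most $n/4$ is at most $8/n$. This settles the case $b\le n/4$. The compensator of $n-B_n(t)$ is at most $tn\log n\le n/4$, and its martingale part has variance at most $n^2t$. So $\PP(\tau\le t)\le16t$, which settles the case $b>n/4$.
\end{proof}

For $a\ge2$, define
\[
\mathcal E_a=\{t^rB_n(t)\le a\text{ for all }t\le1\},\qquad t_l=(2a/l)^{1/r},\qquad b_0=\lceil Ka(\log a)^r\rceil.
\]
Here $K\ge4$ is an absolute constant, large enough that $t_l\le1/(4\log l)$ for all $l\ge b_0$.

\begin{lemma}\label{lem:apriori}
For integers $n,b_1\ge b_0$, we have $\tau\le t_n$ on $\mathcal E_a$, and
\[
\PP(\mathcal E_a)\le C\,\frac{b_0t_n}{n},\qquad
\PP(\mathcal E_a,\ B_n(\tau)>b_1)\le Ct_{b_1}\frac{b_0t_n}{n}.
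\]
\end{lemma}

\begin{proof}
The event $\mathcal E_a$ implies that $B_n(t_l)\le l/2$ for all $l\ge b_0$. Let $p(n)$ be the probability of this larger event; it is non-increasing in $n\ge1$. If the event occurs and $n\ge b_0$, then $\tau\le t_n$ and the process $B_n(\tau+\cdot)$ satisfies the same inequalities. Put $\Sigma(n)=\sum_{b\le n}p(b)$. The strong Markov property and Lemma~\ref{lem:passage} give
\[
p(n)\le\frac{64t_n}{n}\Sigma(n-1)\qquad(n\ge b_0).
\]
Since $\sum_{l\ge b}t_l/l\le Ct_b$, we get $\Sigma(\infty)\le b_0\prod_{l\ge b_0}(1+64t_l/l)\le Cb_0$. Hence $p(n)\le Cb_0t_n/n$, which is the first bound. For the second, apply Lemma~\ref{lem:passage} in the same way to $\varphi(b)=p(\max(b,b_1))$, whose sum is at most $Cb_0t_{b_1}$.
\end{proof}

As $B_n$ is non-increasing and $w_k(t)\ge t^{r-1}/C$ on $[0,1]$, we have $t^rB_n(t)\le CA_k(n)$ for $t\le1$. Together with Proposition~\ref{prop:compare}, applied with $\epsilon=1/2$ and $T=4\log(2n)$, this shows that
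\begin{equation}\label{eq:NE}
\PP\big(N_k(n)\le m,\ \mathcal E_a^{\,c}\big)\le n^{-3}\qquad\text{if }a\ge C_1(m+\log(2n)),
\end{equation}
for a suitable constant $C_1\geq 3$. By passing to subsequences, it is enough to treat the following two cases.

\medskip\noindent\emph{Case 1: $(\log n)^2\le m=o(\mu_k(n))$.}
The right side of \eqref{eq:low} is a constant multiple of $(m/n)^{1+1/r}(\log m)^r$. Apply Proposition~\ref{prop:compare} with $T=4\log n$ and $\epsilon=(\log n)^{-1/2}$. Up to an error $O(n^{-3})$, the probability $\PP(N_k(n)\le m)$ lies between two probabilities of the form $\PP(A_k(n)\le(1+o(1))m)$. It therefore suffices to prove \eqref{eq:low} for $A_k(n)$, with $m$ real, $m\to\infty$ and $m=o(\mu_k(n))$.

Take $a=C_2m$, with $C_2\ge2/c_k$ so large that $\{A_k(n)\le m\}\subset\mathcal E_a$. Then $b_0=o(n)$, $t_n=o(1/\log n)$ and $t_{b_0}\to0$, and the right side of \eqref{eq:low} has order $b_0t_n/n$. By Lemma~\ref{lem:apriori}, we may restrict to the event $\{\tau\le t_n,\ B_n(\tau)\le b_0\}$. The compensation formula gives the restricted probability as
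\[
\int_0^{t_n}\sum_{b\le b_0}\E\Big[Q(t,b);\ \int_0^tw_k(s)B_n(s)\,ds+\int_0^\infty w_k(t+s)B_b'(s)\,ds\le m\Big]dt,
\]
where $B_b'$ is an independent copy of $B_b$ and
\[
Q(t,b)=\frac{B_n(t)\ind_{\{t<\tau\}}}{(B_n(t)-b)(B_n(t)-b+1)}\le\frac8n.
\]
Put $t=\sigma(m/n)^{1/r}$ and $b=\lceil\zeta m(\log m)^r/c_k\rceil$, and fix $\sigma,\zeta>0$. Since $\E[n-B_n(t_n)]\le t_nn\log n=o(n)$, we have $nQ(t,b)\to1$ and $m^{-1}\int_0^tw_kB_n\to c_k\sigma^r/r$ in probability. Replacing $w_k(t+s)$ by $w_k(s)$ changes the second integral by at most $Ct_n\int_0^\infty e^{-s}B'_b(s)\,ds$. By Lemma~\ref{lem:lln}, this has mean $O(t_nb/\log b)=o(m)$. The same lemma then shows that the second integral, divided by $m$, tends to $\zeta$ in probability.

The range of $(\sigma,\zeta)$ is bounded, and it contains the region $c_k\sigma^r/r+\zeta\le1$. By bounded convergence, the probability is asymptotic to
\[
\frac1n\Big(\frac mn\Big)^{1/r}\frac{m(\log m)^r}{c_k}\int_0^\infty(1-c_k\sigma^r/r)_+\,d\sigma,
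\]
which is \eqref{eq:low}.

\medskip\noindent\emph{Case 2: $0\le m\le(\log n)^2$.}
Take $a=(\log n)^3$ and $b_1=\lfloor n^{1/10}\rfloor$. Write $\widetilde O$ for bounds up to a power of $\log n$, so that $t_n=\widetilde O(n^{-1/r})$. By \eqref{eq:NE} and Lemma~\ref{lem:apriori},
\begin{equation}\label{eq:restrict}
\PP(N_k(n)\le m)=\PP\big(N_k(n)\le m,\ \tau\le t_n,\ B_n(\tau)\le b_1\big)+o(n^{-1-1/r}).
\end{equation}

We first count the alleles formed early. Call an individual \emph{touched} once its lineage has taken part in a merger or met a mutation. Call a block touched if its members are. Each lineage takes part in mergers at rate at most $1+\log n$. So the number $V(t)$ of touched individuals satisfies $\E V(t)\le Cnt\log n$. Let $U_k(t)$ be the number of blocks containing exactly $k$ unmutated individuals. Alleles of size $k$ are formed with intensity $\rho U_k(t)$. We claim that
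\begin{equation}\label{eq:intensity}
\E\int_0^{t_n}\big|\rho U_k(t)-c_knt^{r-1}\big|\,dt=\widetilde O(n^{-1/4}).
\end{equation}

For $k=1$ this follows from $|U_1-n|\le V$. For $k\ge2$, each merger of exactly $k$ blocks, all untouched, increases $U_k$ by one. These mergers occur at rate
\[
\frac{B_n}{k(k-1)}\binom{n-V}{k}\Big/\binom{B_n}{k}=\frac{n}{k(k-1)}+O(V),
\]
interpreted as zero if $B_n<k$. Their number by time $t$ therefore differs from $nt/(k(k-1))$ by at most $\sqrt{nt}+Cnt^2\log n$ in $L^1$. Any other change in $U_k$ involves touched blocks, and its size is at most the number of touched blocks involved. The expected number of touched blocks at time $t$ is at most $(1+\rho)nt$, and each takes part in events at rate at most $C\log n$. These changes contribute $O(nt^2\log n)$ in $L^1$. Integrating over $t\le t_n=\widetilde O(n^{-1/2})$ proves \eqref{eq:intensity}.

A counting process can be coupled with a Poisson process so that they jump together at the minimum of their intensities. Thus, by \eqref{eq:intensity}, the number of alleles of size $k$ formed by time $t\le t_n$ is within $\widetilde O(n^{-1/4})$ of $\mathcal P(c_knt^r/r)$ in total variation.

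Now apply the compensation formula to the merger at time $\tau$ in \eqref{eq:restrict}. For $b\le b_1$ we have $nQ(t,b)=1+O((V(t)+b_1)/n)$. The $b-1$ blocks left out of the merger are chosen uniformly. With conditional probability $1-O(b_1V(t)/n)$, they are all untouched and the merged block contains more than $k$ unmutated individuals. In that case the number of alleles of size $k$ formed afterwards has the law of $N_k^*(b)$, independently of the past, with the merged block playing the part of individual $1$. These errors, together with that of the Poisson approximation, total $\widetilde O(t_nb_1n^{-5/4})=o(n^{-1-1/r})$. Substituting $t=un^{-1/r}$, we obtain
\begin{equation}\label{eq:small}
n^{1+1/r}\,\PP(N_k(n)\le m)=\sum_{b\le b_1}\int_0^{(2a)^{1/r}}\PP\big(\mathcal P(c_ku^r/r)+N_k^*(b)\le m\big)\,du+o(1).
\end{equation}

The integrand is at most $\PP(\mathcal P(c_ku^r/r)\le m)\,\PP(N_k(b)\le m+1)$. Put $a'=C_1(m+1+\log(2b))$. By \eqref{eq:NE} and Lemma~\ref{lem:apriori},
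\begin{equation}\label{eq:summable}
\PP(N_k(b)\le m+1)\le C(a'/b)^{1+1/r}(\log a')^r\qquad\text{if }b\ge Ka'(\log a')^r.
\end{equation}
For fixed $m$, this shows that the series in Theorem~\ref{thm:main}(iv) converges. Its first term is positive, and (iv) follows from \eqref{eq:small} by monotone convergence.

Suppose finally that $m\to\infty$. For a large constant $C_3$, \eqref{eq:summable} gives
\[
\sum_{b>C_3m(\log m)^r}\PP(N_k(b)\le m+1)=O\big(m(\log m)^{r-1}\big).
\]
Also $\int_0^\infty\PP(\mathcal P(c_ku^r/r)\le m)\,du=O(m^{1/r})$, and the part where $c_ku^r/r>2m$ is $o(m^{1/r})$. At a cost of $o(m^{1+1/r}(\log m)^r)$, we may therefore restrict \eqref{eq:small} to $b\le C_3m(\log m)^r$ and $c_ku^r/r\le2m$. Rescale $u$ by $m^{1/r}$, and $b$ as in Case 1. The laws of large numbers for $\mathcal P$ and for $N_k(b)$ (see \eqref{eq:BG}), with bounded convergence, show that \eqref{eq:small} is asymptotic to
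\[
\frac{(\log m)^r}{c_k}\int_0^\infty(m-c_ku^r/r)_+\,du.
\]
This is \eqref{eq:low}. \qed

\section{Comments}

\subsection{Asymptotic frequencies}

Basdevant and Goldschmidt \cite[Section 4.1]{BG} predicted the decay of the ranked allele frequencies, and identified the lack of almost sure convergence in \eqref{eq:BG} as one obstacle to a proof. The lower tail probabilities in Theorem~\ref{thm:main} are far from summable. However, the large deficits are already present in $A_k(n)$, for which Lemma~\ref{lem:lln} gives a strong law.

\begin{cor}
The convergence \eqref{eq:BG} holds almost surely. The ranked frequencies of the allelic partition satisfy $f_i^\downarrow\sim\rho/(i(\log i)^2)$ almost surely as $i\to\infty$.
\end{cor}

\begin{proof}
For the first claim, combine Lemma~\ref{lem:lln} with Proposition~\ref{prop:compare}, taking $T=3\log n$ and $\epsilon=n^{-1/4}$, and use the Borel--Cantelli lemma.

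Write $f_i=f_i^\downarrow$. Given the frequencies, $N_2(n)$ is a function of $n$ independent choices, each of which affects it by at most $2$. By the bounded differences inequality, it is almost surely within $n^{2/3}$ of its conditional mean $\binom n2\sum_if_i^2(1-f_i)^{n-2}$ for all large $n$. Hence
\[
\sum_if_i^2(1-f_i)^n\sim\frac{\rho}{n(\log n)^2}.
\]
The left side is the Laplace transform of the measure with mass $f_i^2$ at $-\log(1-f_i)$. Karamata's Tauberian theorem \cite[Section 1.7]{BGT}, with $-\log(1-x)\sim x$, gives
\[
U(x):=\sum_if_i^2\ind_{\{f_i\le x\}}\sim\frac{\rho x}{(\log x)^2}\qquad(x\downarrow0).
\]
Integrating by parts,
\[
\#\{i:f_i>x\}=U(1)-\frac{U(x)}{x^2}+2\int_x^1\frac{U(y)}{y^3}\,dy\sim\frac{\rho}{x(\log x)^2}.
\]
Inverting this relation gives the second claim.
\end{proof}

\subsection{The rate function}

We have no closed formula for $I_k$ away from $0$, but the branching process characterises it. For $\theta\ge0$, Proposition~\ref{prop:linear} gives
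\[
\Psi_k(\theta):=\lim_{n\to\infty}\frac1n\log\E e^{\theta N_k(n)}=\max_a\,(\theta a-I_k(a)),\qquad I_k(a)=\sup_{\theta\ge0}\,(\theta a-\Psi_k(\theta)).
\]
In the notation of the proof of Proposition~\ref{prop:compare}, put $H_T(z)=\Q_T[z^{Z(T)}e^{\theta N'}]$. Then
\[
e^{-\Psi_k(\theta)}=\sup\{z>0:H_T(z)\le1\text{ for all }T\}.
\]
Indeed, if $H_T(z)\le1$ for all $T$, then \eqref{eq:branching} and \eqref{eq:half} give $\E e^{\theta N_k(n)}\le(2n)^Cz^{-n}$. Conversely, suppose that $H_T(z)>1$ for some $T$. With probability at least $j^{-3}/C$, the only event in the first unit of time is one split into $j$ particles. Summing over $j$ shows that $H_{T+1}(z)=\infty$, so $\sum_nz^n\E e^{\theta N_k(n)}=\infty$ by \eqref{eq:branching}.

Two refinements are not addressed here. Theorem~\ref{thm:main}(i) determines the upper tail only on the logarithmic scale. Also, although Proposition~\ref{prop:compare} is uniform in $k$, the rest of the argument keeps $k$ fixed.

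\end{document}
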